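# The number of equiprojective polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Pournin proved that there are at least $k^{3k/2+o(k)}$ combinatorial types of $k$-equiprojective 3-polytopes. We show that the true number is $2^{\Theta(k^2)}$, with explicit constants. In every fixed dimension $d\ge3$ it is $2^{\Theta(k^{d-1})}$. We also show that $2^{\Theta(k^2)}$ types of 3-polytopes have a $k$-equiprojective realization that is Minkowski indecomposable, and we answer both decomposability questions of Buffière and Pournin.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a $d$-polytope, $d\ge3$. A 2-dimensional subspace $W$ is *admissible* if the orthogonal projection to $W$ is injective on every 2-face of $P$. The polytope is *$k$-equiprojective* if its projection to every admissible plane is a $k$-gon. For $d=3$ this notion is due to Shephard [Sh] and was characterized by Hasan and Lubiw [HL]. The definition for $d>3$ is due to Cousaert [C].

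Let $E_d(k)$ be the number of combinatorial types of $k$-equiprojective $d$-polytopes.

**Previous results.** The constructions of Hasan et al. [H+] give a linear lower bound on $E_3(k)$. The best earlier bounds known to us are
$$E_3(k)\ge k^{3k/2+o(k)},\qquad E_d(k)\ge k^{(d^2-2d)k/2+o(k)}\quad(k\text{ even}),$$
due to Buffière and Pournin [BP] and to Cousaert [C], respectively. Both come from counting zonotopes, and both have the form $2^{\Theta(k\log k)}$.

**New results.** We determine the order of $\log E_d(k)$ in every dimension.

**Theorem 1.** *For $k\ge13$ and $n=\lceil k/3\rceil$,*
$$\frac{2^{n(n-5)/2}}{32n^2}\ \le\ E_3(k)\ \le\ 7^{k^2/14}\,k^{O(k)}.$$
*In particular, $k^2/18-O(k)\le\log_2E_3(k)\le0.201\,k^2$ for large $k$.*

**Theorem 2.** *For each fixed $d\ge3$, $E_d(k)=2^{\Theta(k^{d-1})}$ as $k\to\infty$, with no parity restriction on $k$.*

A polytope is *indecomposable* if all its Minkowski summands are points or homothets of it. Buffière and Pournin asked whether indecomposable equiprojective 3-polytopes exist [BP, Question 6.1]. They also asked whether one exists all of whose aggregated cones (defined in Section 2) are half-planes [BP, Question 6.2].

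**Theorem 3.** *In dimension three:*

*(a) There is an indecomposable 7-equiprojective polytope.*

*(b) Every polytope whose aggregated cones are all half-planes is decomposable.*

*(c) The number of combinatorial types of indecomposable $k$-equiprojective polytopes is $2^{\Theta(k^2)}$ as $k\to\infty$.*

The earlier bounds vary the edge directions. We keep the edge directions fixed and move pieces of the normal fan to their antipodes, independently in many places. We do not determine the leading constant in Theorem 1.

## 2. Normal fans

We use standard facts on normal fans and arrangements; see [Z]. A *wall* of $P$ is the normal cone of an edge. For $d=3$, the normal fan cuts out a graph $G(P)$ on the unit sphere. Its *nodes* and *arcs* correspond to the facets and edges of $P$. We identify planes through the origin with great circles.

A *PL function* is a continuous function on $\mathbb R^d$ that is linear on each chamber of a finite central hyperplane arrangement. Near a point lying on just one hyperplane $\nu^\perp$, with $|\nu|=1$, such a function equals a linear function plus $b\max(0,\langle\nu,\cdot\rangle)$. We call $b$ the *bend* at that point.

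Bends depend linearly on the function, and an odd function has opposite bends at antipodal points. A PL function with nonnegative bends is convex, so it is the support function $h_P$ of a polytope $P$. The bend of $h_P$ on a wall is the length of the corresponding edge, and it is zero off the walls.

Let $\mathcal H$ be the arrangement of hyperplanes spanned by the walls of $P$. For $H\in\mathcal H$, the *aggregated cone* $C(H)$ is the union of the walls in $H$. The function
$$g_H(x)=\mathbf 1_{C(H)}(x)+\mathbf 1_{C(H)}(-x)$$
is constant on each open $(d-1)$-cell of $\mathcal H$ in $H$. Call $H$ *full* if $g_H=2$ on all these cells, and *split* if $g_H=1$ on all of them.

For $d=3$, the next lemma is [BP, Theorems 1.3 and 4.2].

**Lemma 4.** *A $d$-polytope is $k$-equiprojective if and only if every $H\in\mathcal H$ is full or split and*
$$k=2\,\#\{\text{full hyperplanes}\}+\#\{\text{split hyperplanes}\}.$$

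*Proof.* Call the intersections of two distinct members of $\mathcal H$ *flats*. Call a plane $W$ *generic* if it meets each flat only at $0$. Generic planes are dense. They are admissible, since the orthogonal complement of a 2-face is a flat.

The normal fan of the projection of $P$ to $W$ is the section of the normal fan of $P$ by $W$. For generic $W$, the projection therefore has
$$\sum_{H\in\mathcal H}g_H(x_H)\tag{1}$$
edges, where $x_H$ spans $W\cap H$. An admissible plane is transverse to every $H$ and meets the cones of codimension at least two only at $0$. So the number of walls it crosses is unchanged by small perturbations. Thus $P$ is $k$-equiprojective exactly when (1) equals $k$ for all generic $W$. This proves sufficiency.

Now suppose (1) is constant. Let $L$ be a flat, and let $x\in L$ lie only on those hyperplanes that contain $L$. These hyperplanes become lines in the plane $\mathbb R^d/L$. For a ray $\rho$ of such a line $H/L$, let $\gamma(\rho)$ be the value of $g_H$ at points near $x$ that project into $\rho$.

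Choose $v$ outside all the hyperplanes, such that $\operatorname{span}(x,v)$ meets every flat other than $L$ only at $0$. Almost every $v$ qualifies. Choose $y$ independent of $v$ modulo $L$, and compare (1) for the generic planes $\operatorname{span}(x\pm\varepsilon y,v)$, with $\varepsilon$ small. The terms with $H\not\supset L$ agree. Hence
$$\sum_{\rho\subset U}\bigl(\gamma(\rho)-\gamma(-\rho)\bigr)=0,$$
where $U\subset\mathbb R^d/L$ is a half-plane bounded by the image of $\mathbb Rv$.

Rotating $v$ past one line and subtracting the two equations gives $\gamma(\rho)=\gamma(-\rho)$ on that line. So each $g_H$ takes equal values on adjacent cells and is therefore constant. It is nonzero because $H$ contains a wall. ∎

In particular, a $k$-equiprojective polytope has $|\mathcal H|\le k$. For fixed $d$ it therefore has $k^{O(1)}$ *flags* (maximal chains of faces).

To pass from fans to combinatorial types we use the following **rooting principle**. Suppose each member of a family $\mathcal P$ has at most $\Phi$ flags, one of which is its *root*. Suppose no combinatorial isomorphism between different members maps root to root. Then $\mathcal P$ contains at least $|\mathcal P|/\Phi$ types. Indeed, if all members of one type are mapped isomorphically to one representative, their roots have distinct images.

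**Lemma 5.** *Let $Q_1,\dots,Q_t$ be pointed $d$-dimensional polyhedral cones with disjoint interiors, connected through common facets. For each $i$ fix a subdivision of $Q_i$ that leaves its facets undivided and contains no cone combinatorially equivalent to $Q_i$.*

*Let $\mathcal P$ be a family of polytopes with at most $\Phi$ flags each. Suppose that each of their normal fans contains, for every $i$, either $Q_i$ or its subdivision, and that different members make different choices. Then $\mathcal P$ contains at least $|\mathcal P|/\Phi$ combinatorial types.*

*Proof.* Fix a flag of a facet of $Q_1$. In each fan, complete it to a root using the maximal cone inside $Q_1$ that contains this facet. Let $\psi$ be a root-preserving isomorphism between two of the fans.

Suppose that $\psi$ fixes all faces of a facet $F$ of $Q_i$, and matches the maximal cones of the two fans that contain $F$ and lie in $Q_i$. This holds for $i=1$. These two cones are combinatorially equivalent, so both fans make the same choice in $Q_i$.

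A combinatorial automorphism of a cone that fixes all faces of one facet is the identity. Each wall lies in exactly two maximal cones. Moving across walls, we see that $\psi$ fixes every cone in $Q_i$. The supposition then holds for every neighbour of $Q_i$. By connectivity all choices agree, and the rooting principle applies. ∎

## 3. The lower bound in Theorem 1

**Lemma 6.** *Let $\mathcal A$ and $\mathcal B$ be disjoint finite sets of great circles. For each $B\in\mathcal B$, let $X_B\subset B$ be a finite union of closed arcs that contains exactly one of $x,-x$ for all but finitely many $x\in B$. Suppose every endpoint of every $X_B$ lies on two circles of $\mathcal A$. Then there is a polytope $P$ with*
$$G(P)=\bigcup_{A\in\mathcal A}A\ \cup\bigcup_{B\in\mathcal B}X_B .$$

*Proof.* Write $\nu_A,\nu_B$ for unit normals of the circles. Let $\pm p$ be a pair of endpoints of $X_B$, lying on $A,A'\in\mathcal A$. The vectors $\nu_A,\nu_{A'},\nu_B$ are coplanar and pairwise nonparallel. So they are the edge directions of a triangle $T$, which we scale so that the edge parallel to $\nu_B$ has length 1.

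The function $h_T-\frac12\max(0,\langle\nu_B,\cdot\rangle)$ has bend $\frac12$ on one semicircle of $B$ with ends $\pm p$, and bend $-\frac12$ on the other. All its remaining bends lie on $A\cup A'$.

The odd step function $\mathbf 1_{X_B}-\frac12$ on $B$ is a signed sum of these bend functions, one for each pair $\pm p$. Indeed, once the jumps are matched, the difference is constant and odd, hence zero.

Adding $\frac12\max(0,\langle\nu_B,\cdot\rangle)$ gives a PL function $f_B$ with bend $\mathbf 1_{X_B}$ on $B$ and all other bends on circles of $\mathcal A$. For large $M$, the function
$$\sum_{B}f_B+M\sum_A|\langle\nu_A,\cdot\rangle|$$
is the required support function. ∎

We apply this to the classical arrangement formed by the sides and symmetry axes of a regular $n$-gon (dual to Böröczky's configuration). Let $n=\lceil k/3\rceil\ge5$ and $\theta=\pi/n$. Let $\mathcal A$ consist of the $n$ circles
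$$A_s:\quad x\cos2s\theta+y\sin2s\theta=z\qquad(s\in\mathbb Z/n).$$
For $c\in\mathbb Z/n$, let $B_c$ be the circle through the poles and $(\cos c\theta,\sin c\theta,0)$. Let $\mathcal B$ consist of $k-2n$ of the circles $B_c$, so that at most two are omitted.

The circles $A_s$ lie in the band $z^2\le x^2+y^2$. Parametrize this band by the directions of
$$(\cos l\theta,\ \sin l\theta,\ \cos j\theta),\qquad (j,l)\in[0,n]\times\mathbb R/2n\mathbb Z .$$
In these coordinates:

- $A_s$ is given by $l\equiv2s\pm j\pmod{2n}$;
- $B_c$ is given by $l\equiv c\pmod n$;
- the antipodal map is $(j,l)\mapsto(n-j,l+n)$.

So $\mathcal A$ is a diagonal square grid on a cylinder. Its crossing points are the integer points with $1\le j\le n-1$ and $j+l$ even.

For each integer point with $2\le j\le n-2$ and $j+l$ odd, $\mathcal A$ has a quadrilateral region with corners $(j\pm1,l)$ and $(j,l\pm1)$. These $n(n-3)$ quadrilaterals are connected through common sides. The circles $B_c$ meet such a quadrilateral only in its corners and in its *diagonal* from $(j-1,l)$ to $(j+1,l)$.

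Each $B_c$ contains at most $n$ diagonals. Hence the circles of $\mathcal B$ contain at least $n(n-3)/2-n=n(n-5)/2$ antipodal pairs of diagonals.

Cut each $B\in\mathcal B$ at the crossing points of $\mathcal A$. Form $X_B$ by choosing one arc from each antipodal pair. Choose freely for the diagonals, and in one fixed way for the other arcs. Lemma 6 gives at least $2^{n(n-5)/2}$ polytopes. Each has $n$ full and $k-2n$ split circles, so it is $k$-equiprojective by Lemma 4.

An arrangement of at most $2n$ great circles has at most $8n^2$ arcs, so each polytope has at most $32n^2$ flags. In its fan, each quadrilateral is either intact or cut into two triangles. Lemma 5 gives the lower bound in Theorem 1. ∎

## 4. The upper bounds

For fixed $d$, configurations of at most $k$ labelled vectors in $\mathbb R^d$ have only $k^{O(k)}$ oriented matroids (Goodman–Pollack [GP], Alon [A]). By Lemma 4, this bounds the number of oriented matroids of $\mathcal H$.

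This oriented matroid, together with the set of $(d-1)$-cells of $\mathcal H$ that lie in walls, determines the type of $P$. The vertices of $P$ are the classes of chambers connected through the other $(d-1)$-cells. The vertex sets of the faces are the sets of classes incident to a given cell.

There are $O(k^{d-1})$ cells of dimension $d-1$. Hence $E_d(k)\le2^{O(k^{d-1})}$, the upper bound in Theorem 2.

Now let $d=3$. Fix the oriented matroid and the labelling of the circles as full or split; there are $k^{O(k)}$ choices. At each point of the sphere, the set of directions in which $G(P)$ leaves that point satisfies the following condition.

> $(*)$ The set is empty, or is a pair of opposite directions, or is contained in no closed half-plane.

This condition depends only on the cyclic order of the arcs at each vertex of the arrangement. We may therefore count subgraphs satisfying $(*)$ in one fixed realization of the oriented matroid.

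Choose coordinates so that, in the chart $z=1$, no two lines are parallel and none is vertical. Colour a segment or ray of a split line $+$ if it lies in $G(P)$, and $-$ if its antipode does. The colouring determines the subgraph. At each vertex, each colour class together with the full lines satisfies $(*)$.

Sweep the chart from left to right. There are at most $2^k$ colourings of the initial rays. Let $v$ be a vertex on $r$ split lines and $f$ full lines. Let $N(v)$ be the maximum, over the colourings of the incoming segments, of the number of allowed colourings of the outgoing segments. Put
$$\omega(v)=\binom r2+2rf+4\binom f2+(r+f-3).$$

**Claim.** $N(v)\le7^{\omega(v)/7}$.

We use $7^{3/7}>2$, $7^{5/7}>4$ and the trivial bound $N(v)\le2^r$.

If $r+f=2$, then $(*)$ forbids any change of colour, so $N(v)=1$; also $\omega(v)\ge0$. Assume now that $r+f\ge3$. The trivial bound suffices whenever $\omega(v)\ge3r$. This covers $f\ge2$, $f=1$ with $r\ge3$, and $f=0$ with $r\ge6$. It also suffices for $(r,f)=(2,1)$, where $\omega(v)=5$.

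The remaining cases are $f=0$ and $r=3,4,5$, where $\omega(v)=3,7,12$. Read the colours cyclically around $v$ as an incoming word followed by an outgoing word, each of length $r$.

Consider the six words that are constant, or differ from a constant word only in the first letter or only in the last. If the incoming or the outgoing word is one of these, then one colour class lies in a closed half-plane, and $(*)$ forces the two words to be equal. Therefore $N(v)\le2^r-6$. This settles $r=3$. It also settles $r=5$, since $26<28<7^{12/7}$.

For $r=4$, a cyclic word is allowed exactly when it has no three consecutive equal letters, or one colour class is empty or an opposite pair. Up to reversal and exchange of colours, the remaining incoming words are as follows.

| incoming | allowed outgoing words |
|---|---|
| `++--` | `++--`, `+-+-` |
| `+-++` | `+-++`, `-++-`, `-+-+`, `-+--`, `--+-` |
| `+--+` | `+-+-`, `+--+`, `-++-`, `-+-+`, `-+--`, `--+-` |
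| `+-+-` | `++-+`, `++--`, `+-+-`, `+--+`, `-++-`, `-+-+`, `-+--` |

Thus $N(v)\le7$, and the claim is proved.

Give split lines weight 1 and full lines weight 2, so that the total weight is $k$. Summed over all $v$, the first three terms of $\omega(v)$ give the sum of the products of weights over all pairs of lines. This is at most $k^2/2$.

Melchior's inequality [M] states that $\sum_v(m_v-3)\le-3$ for every finite set of lines in the real projective plane that are not all concurrent. Here $m_v$ is the number of lines through the intersection point $v$. Our lines are not all concurrent, because $P$ is 3-dimensional. Hence $\sum_v\omega(v)\le k^2/2$.

There are therefore at most $2^k\prod_vN(v)\le2^k\,7^{k^2/14}$ colourings. This completes the proof of Theorem 1. ∎

## 5. The lower bound in Theorem 2

Put $m=d-1$, and write points of $\mathbb R^d$ as $(x,z)$ with $x\in\mathbb R^m$. For a continuous, compactly supported, piecewise affine function $\phi$ on $\mathbb R^m$, define
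$$\widehat\phi(x,z)=z\,\phi(x/z)\quad(z\ne0),\qquad\widehat\phi(x,0)=0.$$
This is an odd PL function. It vanishes near every nonzero point of the hyperplane $z=0$.

For an integer $n\ge1$, let
$$V=\prod_{a=1}^m\{4na+2,\,4na+4,\,\dots,\,4na+2n\}.$$
The $n^m$ cubes $Q_v=v+[-1,1]^m$, $v\in V$, tile a box $K$. Let $\mathcal L$ be the set of the $m(m-1)$ linear forms $x_a\pm x_b$ with $a<b$. None of them vanishes anywhere on $K$, and each takes $2n-1$ values on $V$.

Let $\mathcal F$ consist of the following linear forms on $\mathbb R^d$:

- the form $z$;
- the forms in $\mathcal L$;
- the $m(n+1)$ forms $x_a-iz$ for which $x_a=i$ contains a facet of one of the cubes.

Let $\mathcal D=\{(\ell,\ell(v)):\ell\in\mathcal L,\ v\in V\}$. Then
$$2|\mathcal F|+|\mathcal D|=2m^2n+m^2+m+2 .$$
Given a large $k$, take the largest $n$ for which this is at most $k$. Add further pairs $(\ell,i)$, with $\ell\in\mathcal L$ and $i\ne0$, to $\mathcal D$ until $2|\mathcal F|+|\mathcal D|=k$.

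Let $\phi_v(x)=\max(0,1-\|x-v\|_\infty)$ and $z^+=\max(z,0)$. For $S\subseteq V$ and large $M$, put
$$h_S=M\sum_{\lambda\in\mathcal F}|\lambda|+\sum_{(\ell,i)\in\mathcal D}\max\bigl(0,\ell(x)-iz^+\bigr)+\sum_{v\in S}\widehat\phi_v .$$
All bends of $h_S$ lie on the hyperplanes $\lambda=0$ with $\lambda\in\mathcal F$, or $\ell=iz$ with $(\ell,i)\in\mathcal D$. On hyperplanes of the first kind they are positive when $M$ is large.

Consider a hyperplane $\ell=iz$ of the second kind. On it, the second sum has a constant bend $\beta>0$ where $z>0$, and bend zero where $z<0$.

Inside $Q_v$, the function $\phi_v$ is affine on each of the $2m$ pyramids with apex $v$ over the facets of $Q_v$. Near a relative interior point of a common facet of two pyramids, it is an affine function minus $\max(0,\ell'(x)-\ell'(v))$, for some $\ell'\in\mathcal L$.

Let $R$ be the union of those common facets, for $v\in S$, that lie in $\ell=i$. For generic $x$ with $\ell(x)=i$, the bend of $h_S$ is then
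$$\beta\bigl(1-\mathbf 1_R(x)\bigr)\ \text{ at }(x,1),\qquad \beta\,\mathbf 1_R(x)\ \text{ at }-(x,1).$$
The second value uses the oddness of $\widehat\phi_v$.

So $h_S$ is the support function of a polytope $P_S$ with $|\mathcal F|$ full and $|\mathcal D|$ split hyperplanes. Its edge directions span $\mathbb R^d$. By Lemma 4 it is a $k$-equiprojective $d$-polytope.

In the cone over $-(K\times\{1\})$, the normal fan of $P_S$ is the cubical grid, with exactly the cubes $Q_v$, $v\in S$, subdivided into pyramids. A pyramid has $2^{m-1}+1$ vertices and a cube has $2^m$. These numbers differ because $m\ge2$. Lemma 5 gives
$$E_d(k)\ge 2^{n^{d-1}}k^{-O(1)},\qquad n=\frac{k}{2(d-1)^2}-O(1).$$
This proves Theorem 2. ∎

## 6. Indecomposable polytopes

In this section $d=3$. A *stress* on $G(P)$ is a real function $s$ on the arcs such that $\sum_e s(e)\tau_e=0$ at every node. Here $\tau_e$ is the unit tangent along the incident arc $e$. The edge lengths form a positive stress $w$. Let $\sigma(P)$ be the dimension of the space of stresses.

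We use Maxwell's classical correspondence: a finite system of weighted great-circle arcs that is in equilibrium at every point is the system of bends of a PL function, unique up to a linear function. (Equilibrium says that the jumps of the gradient around each point sum to zero, and the sphere is simply connected.) Positive weights therefore give a polytope.

It follows that $P$ is indecomposable exactly when $\sigma(P)=1$. The bends of the support function of a summand form a stress. Conversely, a stress $s$ not proportional to $w$ gives a nontrivial decomposition with weights $w/2\pm\varepsilon s$.

The following rules are immediate from equilibrium. Rules of this kind are standard in indecomposability proofs; see [PP] for a general framework.

- **(R1)** Suppose that, at a point of $G(P)$, a stress vanishes in all directions except possibly one, or two that are not opposite. Then it vanishes in all directions.
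- **(R2)** At a node of degree 3, the ratio $s/w$ is the same on all three arcs.
- **(R3)** At a *crossing*, meaning a node of degree 4 formed by two circles, opposite arcs have equal stress.

### 6.1. Proof of Theorem 3(a) and (b)

For (a), let $u_1,u_2,u_3\in\mathbb R^2$ be unit vectors with sum zero. Put
$$P=\bigl\{(x,z):\ x\in\operatorname{conv}\{\pm u_1,\pm u_2,\pm u_3\},\ \ |z|\le2+2\min_i\langle x,u_i\rangle\bigr\}.$$
Its vertices are $(0,\pm2)$, $(u_i,\pm1)$ and $(-u_i,0)$. Its facets are six rhombi and six vertical triangles.

Each of the six directions $(u_j,\pm1)$ has three edges. They are joined through two rhombi and lead from one triangle to the opposite one, so their walls form a half-plane. The three remaining edges are vertical, and their walls are three alternate $60^\circ$ sectors of the horizontal plane. Thus all seven planes are split, and $P$ is 7-equiprojective.

By (R2) and (R3), $s/w$ takes a single value on the edges of direction $(u_j,\pm1)$ and the two vertical edges over $u_i$, $i\ne j$. Letting $j$ vary shows that $s/w$ is constant, so $\sigma(P)=1$.

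For (b), suppose that all aggregated cones of $P$ are half-planes. If $G(P)$ has a node $p$ of degree 3, no two arcs at $p$ are opposite. So $G(P)$ contains the three semicircles from $p$ to $-p$ that extend these arcs. They support the stress of a triangle, which is not proportional to $w$ because $P$ is 3-dimensional.

Otherwise $P$ has no triangular facet, and such polytopes are known to be decomposable [Sm]. Indeed, with $F$ nodes there are at least $2F$ arcs. The $2F$ equilibrium equations have rank at most $2F-3$, since the total moment $\sum_p p\times\sum_e s(e)\tau_e$ vanishes identically. Hence $\sigma(P)\ge3$. ∎

For (c), we first construct many polytopes with few stresses, and then remove the stresses one at a time. Call a 3-polytope *purely split* if all circles of its arrangement $\mathcal H$ are split.

### 6.2. Many polytopes with few stresses

**Lemma 7.** *There is a constant $C$ such that, for all large $N$, there are $2^{\Omega(N^2)}$ combinatorially distinct purely split polytopes with $6N+3$ circles and $\sigma\le CN$.*

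*Proof.* Let $\Lambda\subset\mathbb R^2$ be the unit triangular lattice, with unit vectors $u_1,\dots,u_6$ in cyclic order. Its grid lines are $x_a=i$ for $i\in\mathbb Z$, where $x_1,x_2,x_3$ are linear forms with sum zero. Call a line *even* or *odd* according to $i$. Put $\|x\|=\max_a|x_a|=\frac12\sum_a|x_a|$.

The points of $2\Lambda$ are *sites*, and a site $v$ is *inner* if $\|v\|\le N-2$. A site $v$ owns six *spokes* $[v,v+u_i]$, which lie on even lines. It also owns six *rim segments* $[v+u_i,v+u_{i+1}]$, which lie on odd lines. Every unit segment of the grid has exactly one owner.

Give the site $2iu_1+2ju_3$ the label $i-j \bmod 3$. Let $S$ be any set of inner sites that contains none with label 0 and all with label 1. There are $2^{\Omega(N^2)}$ such sets.

*Construction.* Put $c_i=1$ for $|i|<N$, and $c_{\pm N}=\frac12$. Then
$$\sum_{|i|\le N}(-1)^ic_i\,(x_a-iz)=0.$$
Hence there is a PL function $q_a$ of $(x_a,z)$ that bends only on the half-planes
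$$x_a=iz,\quad(-1)^iz>0\qquad(|i|\le N),$$
and near the $i$th of them equals a linear function plus $c_i\max(0,x_a-iz)$. With $\phi_v(x)=\max(0,1-\|x-v\|)$, define
$$h_S=q_1+q_2+q_3+\sum_{v\in S}\widehat\phi_v .$$

Across a spoke of $v$ on the line $x_a=i$, the function $\phi_v$ is affine minus $\max(0,x_a-i)$. Across a rim segment on the line $x_a=i$, it is affine plus $\max(0,x_a-i)$. So all bends of $h_S$ are nonnegative, and $h_S$ defines a polytope $P_S$. In terms of the $6N+3$ lines with $|i|\le N$, its graph is as follows.

- In the *upper chart* $x\mapsto(x,1)$, it consists of the even lines, with the spokes of each $v\in S$ replaced by its rim.
- In the *lower chart* $x\mapsto-(x,1)$, it consists of the odd lines, with the rim of each $v\in S$ replaced by its spokes.

No arc lies on the equator. The two pictures are complementary, so $P_S$ is purely split with $6N+3$ circles.

In either chart, each inner site is a *star* (its spokes are present) or a *ring* (its rim is present). The midpoint of two adjacent sites is

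- an interior point of an arc if both are stars;
- a node of degree 3 if exactly one is a ring;
- a crossing if both are rings.

*Combinatorial types.* Work in the upper chart, where all sites of norm at most $N$ outside $S$ are stars. Root $P_S$ at the node $0$, its arc in direction $u_1$, and the region to the left of that arc. A root-preserving isomorphism from $P_S$ to $P_{S'}$ preserves degrees and oriented cyclic orders at nodes.

Walk from $0$ along the segments of $G(P_S)$ owned by inner sites. These segments form a connected set. An arc met on the way has length 2 in the chart if both its ends have degree 6, and length 1 otherwise.

The directions at the next node are determined by its position, its degree and the direction of arrival. They are all six directions for degree 6, those of the two odd lines for degree 4, and three directions at $120^\circ$ for degree 3.

By induction along the walk, all these segments also belong to $G(P_{S'})$. Thus $S=S'$. The rooting principle gives $2^{\Omega(N^2)}$ types.

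*Stresses.* Only $O(N)$ arcs meet the annulus $N-4\le\|x\|\le N$ in either chart. It suffices to show that a stress $s$ vanishing on these arcs is zero.

Fix a chart. A point with $\|x\|>N$ lies on at most two of the lines. So (R3) shows that $s$ vanishes throughout $\|x\|>N$.

Call an inner site *quiet* if $s$ vanishes on all of its segments that are present. Sites of norm $N-3$ or $N-2$ are quiet. We treat the sites $v$ with $\|v\|\le N-4$ in increasing order of $\langle v,u_2\rangle$. By induction, $v+2u_4$, $v+2u_5$ and $v+2u_6$ are quiet. By (R1), $s$ vanishes on the segments of $v$ at $v+u_4$, $v+u_5$ and $v+u_6$.

Let $v'=v+2u_1$, and consider the midpoint $v+u_1$.

- If $v$ is a ring, then $s$ vanishes on $[v+u_6,v+u_1]$, as just shown.
- If $v'$ is a ring, then $s$ vanishes on $[v'+u_5,v+u_1]$ by (R1), because $v'+2u_5=v+2u_6$ is quiet.

These two segments lie on different lines. So if $v$ or $v'$ is a ring, (R2) or (R3) shows that $s$ vanishes in every direction at $v+u_1$. By symmetry, the same holds at $v+u_3$ if $v$ or $v+2u_3$ is a ring.

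If $v$ is a ring, it is therefore quiet. Suppose $v$ is a star. The inner sites $v$, $v+2u_1$, $v+2u_3$ carry all three labels, so one of the last two is a ring. Then $s$ vanishes on four consecutive spokes of $v$, and (R1) shows that $v$ is quiet. This completes the induction, and $s=0$. ∎

### 6.3. Removing a stress

**Lemma 8.** *To each purely split polytope $P$ with $k$ circles one can assign a purely split polytope $P'$ with $k+13$ circles such that:*

1. *$\sigma(P')\le\max(1,\sigma(P)-1)$;*
2. *given the combinatorial type of $P'$, there are at most $k^{O(1)}$ possibilities for that of $P$, with an absolute implied constant.*

*Proof.* Choose arcs $e_1,e_2$ of $G(P)$ on distinct circles. If $\sigma(P)>1$, choose them so that some stress has different ratios $s/w$ on them. This is possible, because a ratio that agrees on all pairs of arcs on distinct circles is constant. Let $\ell_1,\ell_2$ be the corresponding edge vectors of $P$, with either orientation.

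The *force* of a weighted arc at an endpoint is its weight times its unit tangent pointing into the arc. A semicircle has the same force at both ends.

*Step 1: five new circles.* Choose a triangle whose graph consists of semicircles $\gamma_1,\gamma_2,\gamma_3$ from a point $p$ to $-p$, such that $\gamma_i$ crosses $e_i$ transversally at an interior point $a_i$ for $i=1,2$. To find one, take generic $a_1,a_2,p$, draw $\gamma_1$ and $\gamma_2$, and let $\gamma_3$ restore equilibrium.

Let $\nu_1,\nu_2,-\nu_1-\nu_2$ be the corresponding edge vectors of the triangle. The crossing conditions hold on an open set of pairs $(\nu_1,\nu_2)$.

Put $\alpha_i=\ell_i\times a_i$ and $\beta_i=\nu_i\times a_i$. These vectors are tangent to $e_i$ and $\gamma_i$ at $a_i$, and their lengths are the weights of those arcs. Let $\delta_i$ be the weighted semicircle from $a_i$ to $-a_i$ with force $\alpha_i+\beta_i$. The five new circles have normals
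$$\nu_1,\quad\nu_2,\quad\nu_1+\nu_2,\quad\nu_1+\ell_1,\quad\nu_2+\ell_2 .$$

Consider triples of old and new normals that contain at least one new normal. We claim that, for generic $(\nu_1,\nu_2)$, the only dependent ones are $(\nu_1,\nu_2,\nu_1+\nu_2)$ and the two triples $(\ell_i,\nu_i,\nu_i+\ell_i)$.

To see this, note that any two new normals can be prescribed independently, except for the pairs $(\nu_i,\nu_i+\ell_i)$. So only two kinds of triples need checking.

- A triple $(\nu_i,\nu_i+\ell_i,\eta)$ has determinant $\det(\nu_i,\ell_i,\eta)$. This vanishes identically only if $\eta$ is the old normal parallel to $\ell_i$.
- A triple $(\nu_1+\varepsilon_1\ell_1,\ \nu_2+\varepsilon_2\ell_2,\ \nu_1+\nu_2)$, with $\varepsilon_i\in\{0,1\}$, is identically dependent only if $\varepsilon_1\ell_1+\varepsilon_2\ell_2=0$. This forces $\varepsilon_1=\varepsilon_2=0$.

Fix a generic choice. All the circles are then distinct. Exactly three of them pass through each of $\pm p,\pm a_1,\pm a_2$, and at most two pass through any other point of a new circle.

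*Step 2: moving four short arcs.* Add $\gamma_1,\gamma_2,\gamma_3,\delta_1,\delta_2$ to $G(P)$. Choose $b_i\in e_i$ and $c_i\in\gamma_i$ in the directions $\alpha_i$ and $\beta_i$ from $a_i$. Take them so close to $a_i$ that $(a_i,b_i]$ and $(a_i,c_i]$ meet no other circle.

Replace the four arcs $[a_i,b_i]$ and $[a_i,c_i]$ by their antipodes, keeping their weights. At both $a_i$ and $-a_i$ the forces are now $-\alpha_i$, $-\beta_i$ and $\alpha_i+\beta_i$, which balance.

*Step 3: eight more circles.* For each $q\in\{b_1,c_1,b_2,c_2\}$, one arc now ends at $q$ and one ends at $-q$, with the same force $\tau$.

Treating these four points in turn, choose two new circles through $q$. Apart from $\pm q$, they must avoid the points $\pm b_i,\pm c_i$ and all intersection points of previously drawn circles. Write $-\tau=\tau'+\tau''$, with $\tau',\tau''$ nonzero and tangent to the two new circles. Add the semicircles from $q$ to $-q$ with forces $\tau'$ and $\tau''$.

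The resulting system has positive weights and is in equilibrium, so it is $G(P')$ for a 3-polytope $P'$. There are $k+13$ circles. Each is split, because moving an arc to its antipode preserves that property.

The nodes of $G(P')$ are the old nodes (locally unchanged), the degree-3 nodes $\pm p,\pm a_i,\pm b_i,\pm c_i$, and crossings. Ignoring crossings, the new arcs connect all these degree-3 nodes to one another.

*Proof of (1).* Let $s'$ be a stress on $G(P')$. By (R2) and (R3), its ratio to the weights has a single value $t$ on all new arcs and on the remnants of $e_1$ and $e_2$. By (R3), $s'$ is constant along every other old arc.

So $s'$ determines a stress $s$ on $G(P)$ with $s(e_i)=t\,w(e_i)$ for $i=1,2$. The map $s'\mapsto s$ is linear and injective. If $\sigma(P)>1$, it is not surjective, by the choice of $e_1$ and $e_2$.

*Proof of (2).* The new arcs and the remnants of $e_1,e_2$ form a bounded number of paths that run straight through nodes of degree 4. Given the face lattice of $P'$, each such path is specified by its first directed arc and its length.

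Delete these paths and insert $e_1,e_2$ by naming their endpoints. Then discard isolated nodes and suppress nodes of degree 2. This recovers the abstract graph $G(P)$, using $k^{O(1)}$ choices in all. By Whitney's theorem, a 3-connected planar graph determines its faces, so $G(P)$ determines the type of $P$. ∎

### 6.4. Proof of Theorem 3(c)

Let $k$ be large, and let $C$ be the constant of Lemma 7. Take the largest $N$ such that
$$6N+3+13CN\le k\qquad\text{and}\qquad6N+3\equiv k\pmod{13}.$$
Then $N=\Theta(k)$, and $t=(k-6N-3)/13$ is an integer with $t\ge CN$.

Apply Lemma 8 exactly $t$ times to each polytope of Lemma 7. The resulting polytopes are purely split with $k$ circles and have $\sigma=1$. So they are $k$-equiprojective and indecomposable.

Each resulting type arises from at most $k^{O(t)}=2^{O(k\log k)}$ initial types. There are therefore at least
$$2^{\Omega(N^2)-O(k\log k)}=2^{\Omega(k^2)}$$
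resulting types. The matching upper bound follows from Theorem 1. ∎

## References

[A] N. Alon, The number of polytopes, configurations and real matroids, *Mathematika* 33 (1986).

[BP] T. Buffière and L. Pournin, Many equiprojective polytopes, arXiv:2307.11366.

[C] A. Cousaert, Equiprojective polytopes in higher dimension, arXiv:2601.13095.

[GP] J. E. Goodman and R. Pollack, Upper bounds for configurations and polytopes in $\mathbb R^d$, *Discrete Comput. Geom.* 1 (1986).

[H+] M. Hasan, M. M. Hossain, A. López-Ortiz, S. Nusrat, S. A. Quader and N. Rahman, Some new equiprojective polyhedra, arXiv:1009.2252.

[HL] M. Hasan and A. Lubiw, Equiprojective polyhedra, *Comput. Geom.* 40 (2008).

[M] E. Melchior, Über Vielseite der projektiven Ebene, *Deutsche Math.* 5 (1941).

[PP] A. Padrol and G. Poullot, The graph of implicit edge dependencies for indecomposability and beyond, arXiv:2512.05307.

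[Sh] G. C. Shephard, Twenty problems on convex polyhedra, Parts I and II, *Math. Gazette* 52 (1968).

[Sm] Z. Smilansky, Decomposability of polytopes and polyhedra, *Geom. Dedicata* 24 (1987).

[Z] G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
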